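\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof for the Maryland model]
{Pure point spectrum for the Maryland model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the generalized eigenfunctions of the
Maryland model decay exponentially, for Diophantine frequencies and
all phases. It rests on an explicit symmetry of the eigenvalue
equation, which comes from the subtraction formula for the tangent.
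\end{abstract}

\maketitle

\section{Introduction}

Given a coupling $\lambda>0$, an irrational frequency $\alpha$ and a
phase $\theta\in\R$, the Maryland model is the operator
$H=H_{\lambda,\alpha,\theta}$ acting in $\ell^2(\Z)$ by
\begin{equation}\label{model}
(Hu)(n)=u(n+1)+u(n-1)+\lambda t_n u(n),\qquad
t_n=\tan\pi(\theta+n\alpha).
\end{equation}
The potential is finite exactly when
$\theta\notin\frac12+\alpha\Z+\Z$, and only such phases are considered
below.

The model is due to Grempel, Fishman and Prange \cite{gfp}, who derived
it from a kicked rotor with linear kinetic energy and found its
eigenfunctions. Localization, that is, pure point spectrum with
exponentially decaying eigenfunctions, was proved for Diophantine
frequencies by Figotin and Pastur \cite{fp} and by Simon \cite{simon}.
Jitomirskaya and Liu \cite{jl} later determined the spectral type for
all parameters.

The existing proofs that cover all couplings are of two kinds. The
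shortest ones go through the Cayley transform, see \cite{simon},
\cite[Section 10.3]{cfks} and \cite[Section 3]{jl}. One applies this
transform on the space of polynomially bounded sequences, and then
takes the Fourier transform to obtain a functional equation for a
distribution on the circle. One then takes an analytic logarithm of its
coefficient, solves a cohomological equation, deduces that the
distribution is an analytic function, and transforms back.

Proofs of the second kind stay on the lattice and estimate Green's
functions of finite intervals. This was done by Jitomirskaya and Yang
\cite{jy}, who combined Lagrange interpolation, subharmonicity, uniform
bounds on transfer matrices and estimates of trigonometric products.
Their method was extended to resonant frequencies in \cite{hjy}.
Arguments of this kind, based on large deviation estimates, also treat
general monotone potentials \cite{k,jk}; see \cite{cao,jls} for recent
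developments.

The proof given here stays on the lattice and needs neither set of
tools. If $\phi$ solves $H\phi=E\phi$, then $n\phi(n)$ and the
translates $\phi(n+k)$ solve the same equation up to explicit errors.
We write down exponentially small coefficients $r_k$ for which these
errors cancel, so that
\begin{equation}\label{defA}
(A\phi)(n)=n\phi(n)+\sum_{k\neq0}r_k\,\phi(n+k)
\end{equation}
is again a solution. Checking this takes one telescoping sum and the
formula for $\tan(x-y)$. Now $A$ acts on the polynomially bounded
solutions as a matrix of size at most two, while its first term is
multiplication by $n$. The two facts are compatible only if these
solutions decay exponentially.

With $q_j$ denoting the continued fraction denominators of $\alpha$,
put
\begin{equation}\label{beta}
\beta=\limsup_{j\to\infty}\frac{\ln q_{j+1}}{q_j}.
\end{equation}
As in \cite{jy}, {\it Diophantine} will mean $\beta=0$. By a
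{\it generalized eigenfunction} with energy $E$ we mean a nonzero
solution of $H\phi=E\phi$ such that $|\phi(n)|\leq C(1+|n|)^p$ for some
$C,p\geq0$. (The definition in \cite{jy} is the case $p=1$.) Let
$L(E)>0$ be the number defined in (\ref{defz}) below, which is the
Lyapunov exponent of the model.

\begin{thm}\label{main}
Let $\alpha$ be Diophantine. Then, for every $\lambda>0$ and every
phase $\theta$, each generalized eigenfunction $\phi$ of
$H_{\lambda,\alpha,\theta}$ decays exponentially. More precisely, its
energy $E$ is real, and for every $0<\gamma<L(E)$ there is $C<\infty$
such that
\[
|\phi(n)|\leq Ce^{-\gamma|n|},\qquad n\in\Z.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{jy}. Pure point spectrum follows from
Schnol's theorem \cite{berez}, which says that the spectral measures are
carried by the set of energies that have a generalized eigenfunction.
\end{rem}

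\begin{rem}
The proof works without change when $\beta>0$, for
$0<\gamma<L(E)-\beta$. All of these statements, including the rates,
are known, and only the proof is new. We do not treat the sharp
phase-dependent threshold of \cite{jl,hjy}.
\end{rem}

The closest precedent we know for (\ref{defA}) is Berry's observation
\cite{berry}, see also \cite{kgrg}, that the linear kicked rotor has an
integral of motion of the form ``momentum plus a function of the
angle''. In Fourier variables $A$ has this form, and its small
denominators are those of the cohomological equation. The use of the
complex energy $E+i\lambda$ goes back to the first solutions of the
model. The maximum argument of Section \ref{secmain} is a standard
device, and decay of eigenfunctions of operators like $A$ is the
familiar Wannier--Stark localization, see e.g.\ \cite{aloisio}. What we
believe to be new is the symmetry of the lattice equation itself
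(Lemma \ref{symmetry}), together with its use to prove decay without
solving for the eigenfunctions. The only facts we quote in the proof
are the two textbook inequalities (\ref{cf}).

\section{Preliminaries}

\subsection{Real solutions}\label{secreal}
The energy of a generalized eigenfunction $\phi$ is real, for the usual
reason.\footnote{Let $S_N=\sum_{|n|\leq N}|\phi(n)|^2$. Multiply
$H\phi=E\phi$ by $\overline{\phi(n)}$, sum over $|n|\leq N$ and take
imaginary parts. Only two boundary terms survive on the left, and they
give $2|\Im E|\,S_N\leq S_{N+1}-S_{N-1}$ for $N\geq1$. Hence
$S_{N+1}\geq(1+2|\Im E|)S_{N-1}$, and polynomial growth forces
$\Im E=0$.}
We fix $E\in\R$ and let $V$ be the space of real, polynomially bounded
solutions of $H\phi=E\phi$. Taking real and imaginary parts, we see
that it suffices to prove the decay of the elements of $V$. A solution
is determined by its values at $0$ and $1$, so $\dim V\leq2$.

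\subsection{The Lyapunov exponent}
The two roots of $z+z^{-1}=E+i\lambda$ have product $1$, and they are
off the unit circle because $\lambda\neq0$. We can therefore define $z$
and $L=L(E)$ by
\begin{equation}\label{defz}
z+z^{-1}=E+i\lambda,\qquad |z|=e^{-L}<1.
\end{equation}
Since $|E+i\lambda\pm2|=|z\pm1|^2/|z|$, we have
$4\cosh L=|E+i\lambda+2|+|E+i\lambda-2|$. This is the formula of
\cite{gfp} for the Lyapunov exponent, but we will only use
(\ref{defz}).

\subsection{Rational approximations}
Write $\|x\|=\dist(x,\Z)$, and recall that
\begin{equation}\label{cf}
\|k\alpha\|\geq\|q_j\alpha\|\geq\frac1{2q_{j+1}}
\qquad\text{for } 0<|k|<q_{j+1}.
\end{equation}
Choosing $j$ with $q_j\leq|k|<q_{j+1}$, we get, for each $\epsilon>0$
and all large $|k|$,
\begin{equation}\label{sine}
|\sin\pi k\alpha|\geq2\|k\alpha\|\geq \frac1{q_{j+1}}
\geq e^{-(\beta+\epsilon)|k|}.
\end{equation}

\section{Key lemmas}

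Fix $\gamma$ with $0<\gamma<L-\beta$. For Diophantine $\alpha$, every
$\gamma\in(0,L)$ is allowed.

\subsection{The coefficients}
For $k\neq0$ define
\begin{equation}\label{defr}
s_k=\sgn(k)\,z^{|k|},\qquad
r_k=\Re\big[s_k(1+i\cot\pi k\alpha)\big].
\end{equation}
The arithmetic condition on $\alpha$ enters only through the next
bound.

\begin{lemma}\label{summable}
$R:=\sum_{k\neq0}|r_k|e^{\gamma|k|}<\infty$.
\end{lemma}

\begin{proof}
We have $|r_k|\leq e^{-L|k|}/|\sin\pi k\alpha|$. Apply (\ref{sine})
with $\epsilon<L-\beta-\gamma$.
\end{proof}

\subsection{A symmetry of the eigenvalue equation}
Let $A$ be given by (\ref{defA}) with the coefficients (\ref{defr}).

\begin{lemma}\label{symmetry}
If $\phi\in V$, then $A\phi\in V$.
\end{lemma}

We verify this in Section \ref{secsymmetry}.

\section{Proof of Theorem \ref{main}}\label{secmain}

Suppose $V\neq\{0\}$. Arrange a basis of $V$ into a vector-valued
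sequence $\Phi:\Z\to\R^d$, where $d=\dim V\in\{1,2\}$. By Lemma
\ref{symmetry}, there is a constant $d\times d$ matrix $M$ such that
\begin{equation}\label{stark}
n\Phi(n)=M\Phi(n)-\sum_{k\neq0}r_k\Phi(n+k),\qquad n\in\Z.
\end{equation}

Fix $m\in\Z$. Since $\Phi$ is polynomially bounded and not identically
zero, the function $j\mapsto e^{-\gamma|j-m|}|\Phi(j)|$ attains a
positive maximum at some $n\in\Z$. Comparing its values at $n+k$ and at
$n$ gives $|\Phi(n+k)|\leq e^{\gamma|k|}|\Phi(n)|$ for all $k$. We
insert this in (\ref{stark}), divide by $|\Phi(n)|$, and obtain from
Lemma \ref{summable} that
\[
|n|\leq N:=\|M\|+R,
\]
where $\|M\|$ is the operator norm. Comparing the values at $m$ and at
$n$ now gives
\[
|\Phi(m)|\leq e^{-\gamma|n-m|}|\Phi(n)|
\leq e^{-\gamma|m|}\,e^{\gamma N}\max_{|j|\leq N}|\Phi(j)|.
\]
The number $N$ does not depend on $m$, and every element of $V$ is a
linear combination of the components of $\Phi$. By Section
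\ref{secreal}, this proves the theorem. \qed

\begin{rem}
The same argument gives uniform localization, cf.\ \cite{jk,ps}. The
Wronskian of two elements of $V$ is constant and tends to zero, so in
fact $d=1$ and $M$ is a real number $\mu$. Then (\ref{stark}) places
each maximum point $n$ within distance $R$ of $\mu$, whence
\[
|\phi(m)|\leq e^{\gamma R}e^{-\gamma|m-\mu|}\sup_j|\phi(j)|,
\qquad \phi\in V.
\]
The constant $R$ does not depend on $\theta$. As $L(E)\geq L(0)$, it is
also bounded uniformly in $E$ when $\gamma<L(0)-\beta$.
\end{rem}

\section{Proof of Lemma \ref{symmetry}}\label{secsymmetry}

Let $\phi\in V$. The sequence $A\phi$ is real. It is well defined and
polynomially bounded by Lemma \ref{summable}, since
$1+|n+k|\leq(1+|n|)(1+|k|)$. It remains to show that $(H-E)A\phi=0$.

Because $\phi$ is a solution, $H-E$ maps the sequence $n\phi(n)$ to
$\phi(n+1)-\phi(n-1)$, and the sequence $\phi(n+k)$ to
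$\lambda(t_n-t_{n+k})\phi(n+k)$. At each site $H-E$ involves only three
values, so it can be applied to (\ref{defA}) term by term. Thus we have
to prove that
\begin{equation}\label{goal}
\lambda\sum_{k\neq0}r_k(t_{n+k}-t_n)\phi(n+k)=\phi(n+1)-\phi(n-1).
\end{equation}

By (\ref{defz}), the equation $H\phi=E\phi$ can be written as
\begin{equation}\label{rewritten}
\lambda(t_j+i)\phi(j)=(z+z^{-1})\phi(j)-\phi(j+1)-\phi(j-1).
\end{equation}
In particular $t_j\phi(j)$ is polynomially bounded, however large $t_j$
may be, so the series below converge absolutely for every phase. Take
$j=n\pm k$ in (\ref{rewritten}) and multiply by $z^k$. The right side
becomes $b_{k-1}-b_k$, where
$b_k=z^k\phi(n\pm(k+1))-z^{k+1}\phi(n\pm k)$ tends to zero as
$k\to\infty$. Summing over $k\geq1$ gives
\[
\lambda\sum_{k\geq1}z^k(t_{n\pm k}+i)\phi(n\pm k)
=\phi(n\pm1)-z\phi(n).
\]
The difference of these two identities is
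\begin{equation}\label{telescoped}
\lambda\sum_{k\neq0}s_k(t_{n+k}+i)\phi(n+k)=\phi(n+1)-\phi(n-1).
\end{equation}

Finally, the subtraction formula for the tangent reads
$1+t_nt_{n+k}=(t_{n+k}-t_n)\cot\pi k\alpha$, or equivalently
\begin{equation}\label{tangent}
(1+it_n)(t_{n+k}+i)=(1+i\cot\pi k\alpha)(t_{n+k}-t_n).
\end{equation}
Multiply (\ref{telescoped}) by $1+it_n$, use (\ref{tangent}), and take
real parts. Since $\phi$ is real, the result is exactly (\ref{goal}).
\qed

\end{document}
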